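\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\bu}{\bar u}
\newcommand{\bL}{\bar\Lambda}

\title{Quasi-Bayes posterior laws for Newton's algorithm,\\ uniformly over all Borel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Read as a predictive rule, Newton's algorithm defines a random mixing distribution $G$. Fortini and Petrone showed that the posterior law of finitely many probabilities $G(A_1),\dots,G(A_k)$ is asymptotically Gaussian. We determine when the approximation holds for $G$ as a whole, in the total variation norm. For the usual weights of order $1/n$, and for an arbitrary kernel and initial guess, it holds if and only if the square root of the chi-square divergence of the kernel from the limit mixture is $G$-integrable. For other weights this condition remains necessary, and we give a sufficient one. The latter is always met by Gaussian location and Poisson mixtures with the customary polynomial weights, whatever the initial guess. Computable credible balls for the mixing density follow. We also find the exact condition on the weights for the finite-dimensional theorem and, for weights of order $1/n$, the exact condition for $G$ to have a density.
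\end{abstract}

\section{Introduction}

In a mixture model $f_H(x)=\int f(x\mid\theta)H(d\theta)$, the mixing distribution is often of direct interest, and with streaming data it has to be estimated cheaply. The procedure of Smith and Makov (1978), developed by Newton, Quintana and Zhang (1998) and Newton (2002), does so in a single pass. Given an initial guess $G_0$ and weights $\alpha_n\in(0,1)$, it sets
\begin{equation}\label{eq:newton}
G_n(d\theta)=(1-\alpha_n)G_{n-1}(d\theta)+\alpha_n\frac{f(X_n\mid\theta)\,G_{n-1}(d\theta)}{f_{G_{n-1}}(X_n)} .
\end{equation}

Fortini and Petrone (2020) study the law $P$ under which $X_{n+1}$, given $X_{1:n}=(X_1,\dots,X_n)$, has density $f_{G_n}$. The observations are then conditionally identically distributed (c.i.d.; Berti, Pratelli and Rigo, 2004), and $G_n$ converges to a random distribution $G$. The conditional law of $G$ given $X_{1:n}$ serves as a posterior. Their main result describes it for large $n$ (Theorems 4.1--4.4; we use the numbering of the arXiv version). Let $r_n\sim(\sum_{k>n}\alpha_k^2)^{-1}$ and suppose that
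\begin{equation}\label{eq:FP}
\sum_k\alpha_k=\infty,\qquad \sum_k\alpha_k^2<\infty,\qquad \sqrt{r_n}\,\sup_{k\ge n}\alpha_k\to0,\qquad \sum_k r_k^2\alpha_{k+1}^4<\infty .
\end{equation}
Then, for fixed sets $A_1,\dots,A_k$, the conditional law of the vector $\sqrt{r_n}\,(G(A_i)-G_n(A_i))_{i\le k}$ converges almost surely to a Gaussian law.

This theorem has since been developed in several directions. Favaro and Fortini (2024a) treat nonlinear functionals of Poisson mixtures with a compact parameter space. Favaro and Fortini (2024b) prove a functional limit theorem for the smoothed density $x\mapsto\int k(x\mid\theta)G(d\theta)$, uniformly on compact sets, when $k$ is bounded with a bounded derivative. Both papers use conditions like (\ref{eq:FP}). Limit theorems for other predictive rules are given by Berti \emph{et al.} (2009), Fong and Yiu (2024) and Battiston and Cappello (2026). For Newton's algorithm, the results we know of concern finitely many functionals of $G$, or a smoothed version of $G$. They do not reach the mixing density, which is the usual output of the algorithm. We therefore ask:

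\smallskip
1. Does the Gaussian approximation hold for all Borel sets at once, that is, in the total variation norm? Which conditions on the weights does it really need?

2. Since $G_n\ll G_0$, a positive answer requires $G\ll G_0$. When does this happen?
\smallskip

The first answer depends on the quantity
\[
\Lambda(G)=\int\sqrt{\chi^2\big(f(\cdot\mid\theta)\,\|\,f_G\big)}\;G(d\theta).
\]
Take $\alpha_n=1/(\alpha+n)$, with any kernel and any $G_0$. On the event $\{\Lambda(G)<\infty\}$, the posterior law of $\sqrt n\,(G-G_n)$ has a Gaussian limit in the total variation norm. Off this event, the norm of $\sqrt n\,(G-G_n)$ diverges in posterior probability. This is our main result, Theorem \ref{th:main}, which also covers general weights under a stronger integrability condition. The second answer, for weights of order $1/n$, is that $G\ll G_0$ almost surely if and only if $f(\cdot\mid\theta)$ has finite Kullback--Leibler divergence from $f_{G_0}$ for $G_0$-almost every $\theta$.

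Both criteria have classical analogues. For i.i.d.\ summands, the central limit theorem in $L^1$ holds exactly when the pointwise standard deviation is integrable (Ledoux and Talagrand, 1991, Chapter 10). A special case is the Borisov--Durst theorem on the class of all subsets of a countable space (Dudley, 1999, Section 7.3). The Kullback--Leibler criterion corresponds to the $L\log L$ theorem of Kesten and Stigum (1966). From that area we borrow the size-biased change of measure of Kahane and Peyri\`ere (1976) and Lyons, Pemantle and Peres (1995).

The difficulty specific to our setting is that the fluctuations of $G-G_n$ are governed by the divergences from all the intermediate mixtures $f_{G_k}$, $k\ge n$. The hypothesis concerns only the limit, and $\Lambda(G_k)$ may be infinite for every $k$. The main new step is a maximal inequality that controls the intermediate divergences by the final one.

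Section \ref{sec:prelim} fixes the notation. Section \ref{sec:prior} deals with absolute continuity, and Section \ref{sec:post} with posterior laws and credible regions. Section \ref{sec:ex} applies the results to specific kernels, and Section \ref{sec:disc} discusses what is left open. Proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The spaces $\mathbb X$ and $\Theta$ are Borel subsets of Polish spaces. The functions $f_\theta=f(\cdot\mid\theta)$ are jointly measurable probability densities with respect to a $\sigma$-finite measure $\mu$. We write $f_n=f_{G_n}$. After discarding null sets, we may assume that $0<f_0<\infty$ on $\mathbb X$. Throughout, $\sum_n\alpha_n^2<\infty$, and
\[
s_n^2=\sum_{k>n}\alpha_k^2 .
\]
Let $\cF_n=\sigma(X_{1:n})$. We denote by $P_n$ and $E_n$ the regular conditional probability and expectation under $P$, given $\cF_n$. The total variation norm of a signed measure is $\|\cdot\|$. The norms of $L^1(G_0)$ and $L^2(\mu)$ are $\|\cdot\|_1$ and $\|\cdot\|_\mu$. By convention, $0/0=0\cdot\infty=0$.

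We use Theorem 3.1 of Fortini and Petrone (2020): $G_n$ converges weakly to $G$ almost surely, and $E_nG(A)=G_n(A)$ for every Borel set $A$. In particular, $f_n(x)=E_nf_G(x)$. Hence, almost surely, $f_n\to f_G$ both $\mu$-a.e.\ and in $L^1(\mu)$. The density of $G_n$ with respect to $G_0$ is
\[
g_n(\theta)=\prod_{k=1}^n\Big(1-\alpha_k+\alpha_k\frac{f_\theta(X_k)}{f_{k-1}(X_k)}\Big).
\]
For each $\theta$ this is a positive martingale, and we put $g=g_\infty=\liminf_n g_n$.

For a distribution $H$ on $\Theta$, define
\[
u_H(\theta)=\int\frac{f_\theta^2}{f_H}\,d\mu,\qquad
\kappa(\theta,\theta')=\Big(\int\frac{f_\theta^2}{f_{\theta'}}\,d\mu\Big)^{-1},\qquad
\bu_H(\theta)=\Big(\int\kappa(\theta,\theta')H(d\theta')\Big)^{-1}.
\]
Thus $u_H(\theta)=1+\chi^2(f_\theta\|f_H)$, while $\kappa\in[0,1]$ measures the closeness of two components. Lemma \ref{lem:cs} shows that $u_H\le\bu_H$, so that
\[
\Lambda(H)=\int(u_H-1)^{1/2}\,dH\ \le\ \bL(H):=\int\bu_H^{1/2}\,dH .
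\]
Finally, let $b_H(\theta)=(f_\theta-f_H)/\sqrt{f_H}$ on $\{f_H>0\}$, and $b_H(\theta)=0$ elsewhere. Then $\|b_H(\theta)\|_\mu^2=u_H(\theta)-1$ whenever $f_\theta$ vanishes a.e.\ on $\{f_H=0\}$, which is the case for $H$-almost every $\theta$. We write $u_n,\bu_n,b_n$ when $H=G_n$, and $u_\infty,\bu_\infty,b_\infty$ when $H=G$.

\section{Absolute continuity of $G$}\label{sec:prior}

For c.i.d.\ sequences, absolute continuity of the limit is equivalent to convergence in total variation of absolutely continuous predictive distributions (Berti, Pratelli and Rigo, 2013). Fortini and Petrone (2020, Theorem 3.4) obtain it for $G$ when the initial density is locally square integrable and $1/\kappa$ is bounded on compact sets. For the standard weights, an exact criterion is available. Let
\[
S=\Big\{\theta:\int f_\theta\log(f_\theta/f_0)\,d\mu<\infty\Big\}.
\]

\begin{thm}\label{th:KS}
Suppose that $n\alpha_n$ is bounded away from zero and infinity. Then, $P$-a.s., the restriction of $G$ to $S$ equals $g\,G_0$, and its restriction to $S^c$ is singular with respect to $G_0$. In particular, $G\ll G_0$ $P$-a.s.\ if and only if $G_0(S)=1$.
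\end{thm}

For instance, it is enough that $\theta_1\sim G_0$ and $X_1\sim f_{\theta_1}$ have finite mutual information.

\section{Asymptotic posterior laws}\label{sec:post}

\subsection{Finitely many functionals}

As in the papers cited above, we consider almost sure weak convergence of the conditional laws given $\cF_n$ (Crimaldi, 2009). For a bounded measurable $h$, let $P_H(h\mid x)=\int h(\theta)f_\theta(x)H(d\theta)/f_H(x)$ and
\[
V_h=\int\Big(P_G(h\mid x)-\int h\,dG\Big)^2f_G(x)\,\mu(dx).
\]
The only condition that we need on the weights is
\begin{equation}\tag{L}
\alpha_{n+1}/s_n\to0 .
\end{equation}

\begin{thm}\label{th:fdd}
Let $h$ be bounded and measurable. If {\rm (L)} holds then, $P$-a.s., the conditional law of $s_n^{-1}\int h\,d(G-G_n)$ given $\cF_n$ converges to ${\rm N}(0,V_h)$. If {\rm (L)} fails then, $P$-a.s.\ on $\{V_h>0\}$, these laws have a non-Gaussian limit point.
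\end{thm}

Joint convergence for several functions follows by linearity. The third condition in (\ref{eq:FP}) implies (L), so the first and the fourth can be dropped.

\subsection{All Borel sets}

Let $\mathbb B$ be an isonormal Gaussian process on $L^2(\mu)$, independent of the data. For a realization with $G=g\,G_0$ and $\Lambda(G)<\infty$, define
\[
W(\theta)=g(\theta)\,\mathbb B\big(b_\infty(\theta)\big),
\]
with $W=0$ where $g=0$. For fixed $G$, this is a centered Gaussian element of $L^1(G_0)$, and the mean of $\|W\|_1$ is $\sqrt{2/\pi}\,\Lambda(G)$. Moreover, $\int hW\,dG_0$ has variance $V_h$, because
\begin{equation}\label{eq:cov}
\int h(\theta)\,b_\infty(\theta)\,G(d\theta)=\Big(P_G(h\mid\cdot)-\int h\,dG\Big)\sqrt{f_G}.
\end{equation}
Part of our main theorem uses the condition
\begin{equation}\tag{D}
D:=\sup_{n\ge0}\ \frac1{s_n}\sum_{k\ge n}\alpha_{k+1}s_k<\infty .
\end{equation}
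Both (L) and (D) hold when $\alpha_n$ is of order $1/n$, and in particular for the Dirichlet process weights $1/(\alpha+n)$. For $\alpha_n=(\alpha+n)^{-\beta}$ with $1/2<\beta<1$, (L) holds and (D) does not.

\begin{thm}\label{th:main}
Assume {\rm (L)}. The kernel and $G_0$ are arbitrary.
\begin{itemize}
\item[(i)] $P$-a.s.\ on $\{\Lambda(G)=\infty\}$, we have $P_n(\|G-G_n\|\le Ms_n)\to0$ for every $M$.
\item[(ii)] Suppose that {\rm (D)} holds. Then, $P$-a.s.\ on $\{\Lambda(G)<\infty\}$, we have $G=g\,G_0$, and the conditional law of $(g-g_n)/s_n$ given $\cF_n$ converges weakly in $L^1(G_0)$ to the law of $W$.
\item[(iii)] Without {\rm (D)}, the conclusion of {\rm (ii)} holds $P$-a.s.\ on $\{\bL(G)<\infty\}$.
\end{itemize}
\end{thm}

On the events in (ii) and (iii), $P_n(G=g\,G_0)\to1$ by L\'evy's theorem. Also, $\|g-g_n\|_1=2\sup_A|G(A)-G_n(A)|$ when $G=g\,G_0$. Informally, then,
\[
G(A)\approx G_n(A)+s_n\int_AW\,dG_0\qquad\text{simultaneously for all Borel sets }A.
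\]
Under (D), parts (i) and (ii) show that $\Lambda(G)<\infty$ is necessary and sufficient for this approximation, realization by realization. No moment of $\Lambda(G)$ is required.

\subsection{Credible regions}

The law of $W$ depends on $G$. Substituting $G_n$ for $G$ may fail, since $\Lambda(G_n)$ can be infinite, but a simple truncation works. Let
\[
W_n(\theta)=1\{u_n(\theta)\le1/s_n\}\,g_n(\theta)\,\mathbb B\big(b_n(\theta)\big),
\]
which can be simulated once $G_n$ is known. Let $N$ be a continuous seminorm on $L^1(G_0)$, let $\gamma\in(0,1)$, and let $q_n$ be the $(1-\gamma)$-quantile of $N(W_n)$ for the given data.

\begin{prop}\label{prop:cred}
In the setting of Theorem \ref{th:main}(ii) or (iii), for $P$-almost every realization in the event considered there such that $N(W)$ is not degenerate at zero,
\[
P_n\big(G=g\,G_0,\ N(g-g_n)\le s_nq_n\big)\to1-\gamma .
\]
\end{prop}

The choice $N=\|\cdot\|_1$ gives a credible ball for the mixing density. For $\Theta\subseteq\mathbb R^p$, the choice $N(w)=\sup_t|\int_{(-\infty,t]}w\,dG_0|$ gives a simultaneous band for the mixing distribution function.

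\section{Applications}\label{sec:ex}

If $\kappa$ is bounded below, then so is $1/\bu_\infty$, and Theorem \ref{th:main}(iii) applies almost surely. This covers the kernels in Theorem 3.4 of Fortini and Petrone (2020) when $\Theta$ is compact. For the two most common kernels, neither compactness nor any tail condition is needed.

\begin{prop}\label{prop:GP}
Let the kernel be ${\rm N}_d(\theta,\Sigma)$, $\theta\in\mathbb R^d$, with $\Sigma$ fixed and nonsingular, or ${\rm Poisson}(\theta)$, $\theta>0$. Let $\alpha_n=(\alpha+n)^{-\beta}$ with $\alpha>0$ and $1/2<\beta\le1$. Then $\bL(G)<\infty$ $P$-a.s., for every $G_0$. Hence the conclusion of Theorem \ref{th:main}(ii) holds $P$-a.s., with $s_n^{-2}\sim(2\beta-1)n^{2\beta-1}$.
\end{prop}

The other regimes also occur.

\begin{exa}
Let $\alpha_n=1/(\alpha+n)$, let $G_0$ be uniform on $(0,1)$, and let $f_\theta(x)=\phi(x-\theta)$, with $\phi$ a positive density on $(0,1)$. Here $f_0\le1$ and $-\int f_0\log f_0<\infty$. So $G_0(S)$ is one or zero according as $\int\phi\log\phi$ is finite or not.

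For $\phi(z)=1/\{z\log^2(e/z)\}$, Theorem \ref{th:KS} shows that $G$ is singular, so that $\|G-G_n\|=2$ for all $n$.

For $\phi(z)=1/(2\sqrt z)$, $G$ has a density and $\|G-G_n\|\to0$. However, $u_0\ge\int\phi^2=\infty$. By (\ref{eq:back}) below, $u_\infty=\infty$ $G_0$-a.e., and so $\Lambda(G)=\infty$. Each $G(A)$ is learned at rate $n^{-1/2}$, while $\sqrt n\,\|G-G_n\|$ diverges in posterior probability.
\end{exa}

\section{Discussion}\label{sec:disc}

Our criterion is exact for every kernel under (D). For more slowly decreasing weights, Theorem \ref{th:main} leaves undecided the realizations with $\Lambda(G)<\infty=\bL(G)$. These have probability zero for the kernels of Proposition \ref{prop:GP}. We do not know whether (D) can be removed from part (ii) in general. It enters the proof only through Lemma \ref{lem:key}.

All the statements are made under the predictive law $P$. They describe the uncertainty that the algorithm implies, and make no claim about frequentist coverage. The copula-based predictive rules, for which Garelli \emph{et al.} (2024) give sufficient conditions for convergence in total variation, also have multiplicative updates. It would be interesting to find exact criteria for them.

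\appendix
\section{Technical details and proofs}

We often use the following form of L\'evy's theorem, known as Hunt's lemma: if $\zeta_n\to\zeta$ a.s.\ and the $\zeta_n$ are uniformly bounded and $\cF_\infty$-measurable, then $E_n\zeta_n\to\zeta$ a.s. We fix increasing finite algebras $\mathcal A_m$ whose union $\mathcal A$ generates the Borel sets of $\Theta$. The letter $C$ denotes constants that do not depend on $n$ or on the truncation level $U$.

\medskip
\noindent{\sc The size-biased law.}
Let $Q$ be the law of $(\vartheta,X_1,X_2,\dots)$ when $(X_n)\sim P$ and $\vartheta\mid\cF_\infty\sim G$. Then $\vartheta\mid\cF_k\sim G_k$, so $(\vartheta,X_{1:k})$ has density $g_k$ with respect to $G_0\otimes P$. It follows that $\vartheta\sim G_0$ and that, given $\vartheta=\theta$, the observations have the law $Q_\theta$ under which
\begin{equation}\label{eq:spine}
X_k\mid\cF_{k-1}\ \sim\ (1-\alpha_k)f_{k-1}+\alpha_kf_\theta .
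\end{equation}
On $\cF_k$, the laws $Q_\theta$ and $P$ are equivalent, with likelihood ratio $g_k(\theta)$. Since $P=\int Q_\theta\,G_0(d\theta)$, a $P$-null event is $Q_\theta$-null for $G_0$-almost every $\theta$.

\medskip
\noindent{\sc Proof of Theorem \ref{th:KS}.}
Let $d_k(\theta)=\int\big(\sqrt{(1-\alpha_k)f_{k-1}+\alpha_kf_\theta}-\sqrt{f_{k-1}}\big)^2d\mu$. We use the Kabanov--Liptser--Shiryaev theorem (Shiryaev, 1996, Chapter VII, \S6). It gives $Q_\theta\ll P$ if $\sum_kd_k(\theta)<\infty$ $Q_\theta$-a.s., and $Q_\theta\perp P$ if $\sum_kd_k(\theta)=\infty$ $P$-a.s.

Put $L_k=f_\theta/f_k$. For $z\ge-1$, the quantity $(\sqrt{1+z}-1)^2$ is comparable to $\min(z^2,|z|)$. The region $\{L_{k-1}\le2\}$ contributes $O(\alpha_k^2)$ both to $d_k$ and to the $k$th term below. Hence $\sum_kd_k(\theta)$ is finite if and only if
\begin{equation}\label{eq:series}
\int f_\theta\sum_k\min(\alpha_k^2L_{k-1},\alpha_k)\,d\mu<\infty .
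\end{equation}
For our weights, $\sum_k\min(\alpha_k^2\ell,\alpha_k)$ is comparable to $\log(1+\ell)$, uniformly in $\ell\ge0$. Let $M^+=\sup_kf_k/f_0$ and $M^-=\sup_kf_0/f_k$, so that $L_0/M^+\le L_k\le L_0M^-$. The integral in (\ref{eq:series}) therefore lies between positive multiples of
\[
\int f_\theta\{\log(1+L_0)-\log M^+\}\,d\mu\qquad\text{and}\qquad\int f_\theta\{\log(1+L_0)+\log M^-\}\,d\mu .
\]
Note that $\int f_\theta\log(1+L_0)\,d\mu<\infty$ if and only if $\theta\in S$.

Doob's inequality gives $E\log M^+(x)\le1$ for every $x$. So, for $\theta\notin S$, (\ref{eq:series}) fails $P$-a.s.\ and $Q_\theta\perp P$. Next, for $\lambda>1$, let $\tau$ be the first $k$ with $f_k(x)<f_0(x)/\lambda$. Then
\[
E[f_G(x);\,M^-(x)>\lambda]=E[f_\tau(x);\,\tau<\infty]\le f_0(x)/\lambda .
\]
Consequently $E_Q\int f_\vartheta\log M^-d\mu=E\int f_G\log M^-d\mu\le1$. So, for almost every $\theta\in S$, (\ref{eq:series}) holds $Q_\theta$-a.s.\ and $Q_\theta\ll P$.

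Thus $Eg(\theta)=1$ for almost every $\theta\in S$, and $g(\theta)=0$ $P$-a.s.\ for $\theta\notin S$. Fatou's lemma on the sets of $\mathcal A$ gives $G\ge g\,G_0$. Since $EG(S)=G_0(S)=E\int g\,dG_0$, the restriction of $G$ to $S$ is $g\,G_0$. For $\theta\notin S$, we have $g_n(\theta)\to\infty$ $Q_\theta$-a.s. Hence the set $\{\theta:g_n(\theta)\to\infty\}$, which is a.s.\ $G_0$-null, a.s.\ carries the restriction of $G$ to $S^c$. The last assertion follows from $EG(S^c)=G_0(S^c)$. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorem \ref{th:fdd}.}
Let $\xi_H(x)=P_H(h\mid x)-\int h\,dH$ and $w_{n,k}=\alpha_k/s_n$. Then $\sum_{k>n}w_{n,k}^2=1$ and
\[
Z_n(h):=s_n^{-1}\int h\,d(G-G_n)=\sum_{k>n}w_{n,k}\,\xi_{G_{k-1}}(X_k).
\]
Put $\psi_H(t)=\int e^{it\xi_H}f_H\,d\mu$ and $\delta_k=\sup_{0<t\le1}|\psi_{G_k}(t)-\psi_G(t)|/t^2$.

For each $x$, the martingale $\int hf_\theta(x)G_k(d\theta)$ converges to $\int hf_\theta(x)G(d\theta)$. So, almost surely, $\xi_{G_k}\to\xi_G$ a.e.\ on $\{f_G>0\}$, and $f_k\to f_G$ in $L^1(\mu)$. The $\xi_H$ are centered and uniformly bounded. On their range, the functions $z\mapsto(e^{itz}-1-itz)/t^2$, $0<t\le1$, are uniformly bounded and uniformly Lipschitz. It follows that the $\delta_k$ are uniformly bounded and tend to zero a.s.

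Replacing the terms of $Z_n(h)$ one at a time, starting from the last, gives
\[
\Big|E_ne^{iZ_n(h)}-\prod_{k>n}\psi_{G_n}(w_{n,k})\Big|\le\sum_{k>n}w_{n,k}^2\,E_n(\delta_{k-1}+\delta_n)\le2E_n\sup_{k\ge n}\delta_k\to0 .
\]
Changing $\psi_{G_n}$ to $\psi_G$ in the product costs at most $\delta_n$. Apply this to $th$ for all rational $t$, and note that the conditional variances are bounded. We conclude that, almost surely, the conditional laws of $Z_n(h)$ have the same subsequential limits as the laws of $\sum_{k>n}w_{n,k}\xi_k'$. Here $G$ is held fixed, and the $\xi_k'$ are i.i.d.\ with characteristic function $\psi_G$.

Under (L), $\max_kw_{n,k}\le\sup_{j\ge n}\alpha_{j+1}/s_j\to0$, and Lindeberg's theorem applies. If (L) fails, take a subsequence along which $w_{n,n+1}\to w>0$ and the remaining sum converges in law. The limit has the law of $w\xi_1'$ as a convolution factor. When $V_h>0$, this factor is bounded and nondegenerate. By Cram\'er's decomposition theorem, the limit is not Gaussian. \hfill$\square$

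\medskip
The proof of Theorem \ref{th:main} rests on three lemmas. The first two use the following consequence of the Cauchy--Schwarz inequality, or feed into it. For a probability measure $\nu$ and nonnegative measurable functions $w(z)$ and $\varphi_z(x)$,
\begin{equation}\label{eq:cs}
\Big(\int w\,d\nu\Big)^2\int\frac{f_\theta^2}{\int\varphi_z\,\nu(dz)}\,d\mu\ \le\ \int w(z)^2\Big(\int\frac{f_\theta^2}{\varphi_z}\,d\mu\Big)\nu(dz).
\end{equation}

\begin{lemma}\label{lem:cs}
We have $u_H\le\bu_H$ and, for every $\theta$, $n$ and $U<\infty$,
\begin{equation}\label{eq:back}
u_n(\theta)\,P_n\big(u_\infty(\theta)\le U\big)\le U .
\end{equation}
For each $\theta$, $P$-a.s., $u_n(\theta)\to u_\infty(\theta)$ and $\bu_n(\theta)\to\bu_\infty(\theta)$ in $[1,\infty]$. On $\{u_\infty(\theta)<\infty\}$ we also have $b_n(\theta)\to b_\infty(\theta)$ in $L^2(\mu)$.
\end{lemma}

\noindent{\sc Proof.}
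For the first claim, use (\ref{eq:cs}) with $\nu=H$, $\varphi_z=f_z$ and $w=\kappa(\theta,\cdot)$. Next take $\nu=P_n$, $\varphi=f_G$ and $w=1_B$, where $B=\{u_\infty(\theta)\le U\}$. This gives
\[
P_n(B)^2u_n(\theta)\le E_n[u_\infty(\theta)1_B],
\]
and hence (\ref{eq:back}). By L\'evy's theorem, it also gives $\limsup u_n(\theta)\le u_\infty(\theta)$ on $B$. Fatou's lemma gives $\liminf u_n(\theta)\ge u_\infty(\theta)$ in all cases.

If $u_\infty(\theta)<\infty$, then $f_\theta=0$ a.e.\ on $\{f_G=0\}$, so $b_n(\theta)\to b_\infty(\theta)$ $\mu$-a.e. The norms converge as well, which yields convergence in $L^2(\mu)$. Finally, $1/\bu_n(\theta)=E_n[1/\bu_\infty(\theta)]$ is a bounded martingale. \hfill$\square$

\begin{lemma}\label{lem:drift}
For $G_0$-almost every $\theta$ and every $j$, there is an $\cF_j$-measurable random measure $R_j$ on $\Theta$, of total mass $s_j^2$, such that $E_{Q_\theta}(G\mid\cF_j)\le G_j+R_j$ as measures, almost surely.
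\end{lemma}

\noindent{\sc Proof.}
Let $\pi_k=\int P_{G_k}(\cdot\mid x)f_\theta(x)\mu(dx)$, which is a probability measure. By (\ref{eq:newton}) and (\ref{eq:spine}),
\[
E_{Q_\theta}(G_k\mid\cF_{k-1})=(1-\alpha_k^2)G_{k-1}+\alpha_k^2\pi_{k-1}.
\]
Hence $E_{Q_\theta}(G_m\mid\cF_j)\le G_j+R_j$ for $m\ge j$, where $R_j=\sum_{k>j}\alpha_k^2E_{Q_\theta}(\pi_{k-1}\mid\cF_j)$. For almost every $\theta$, we have $G_m(A)\to G(A)$ $Q_\theta$-a.s.\ for all $A\in\mathcal A$. So the claimed inequality holds on $\mathcal A$, and it extends to the Borel sets. \hfill$\square$

\medskip
From now on, $v_k$ stands for $u_k$ in case (ii) of the theorem, and for $\bu_k$ in case (iii). We write $v=v_\infty$. In both cases $u_k\le v_k$, and $v_k(\theta)\to v(\theta)$ $P$-a.s. The next lemma says that a large divergence tends to persist, even under the size-biased law.

\begin{lemma}\label{lem:key}
There is $c\in(0,1/4]$, depending only on $D$ in case (ii) and absolute in case (iii), with the following property. If $1\le U\le c/s_k^2$ then, for $G_0$-almost every $\theta$,
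\[
Q_\theta\big(v(\theta)>U\mid\cF_k\big)\ge1/2\qquad\text{a.s.\ on }\{v_k(\theta)>8U\}.
\]
\end{lemma}

\noindent{\sc Proof.}
In case (iii), Markov's inequality, Lemma \ref{lem:drift} and $\kappa\le1$ give
\[
Q_\theta\big(\bu_\infty(\theta)\le U\mid\cF_k\big)\le U\big(1/\bu_k(\theta)+s_k^2\big)\le1/8+c .
\]

In case (ii), let $B=\{u_\infty(\theta)\le U\}$ and $p_j=Q_\theta(B\mid\cF_j)$. We show that $p_k\ge1/2$ implies $u_k(\theta)\le8U$. Let $\sigma=\inf\{j\ge k:p_j<1/4\}$.

Fix $j$ with $k\le j<\sigma$, and let $f_{R_j}=\int f_{\theta'}R_j(d\theta')$, which has integral $s_j^2$. Apply (\ref{eq:cs}) with $\nu=Q_\theta(\cdot\mid\cF_j)$, $\varphi=f_G$ and $w=1_B$. By Lemma \ref{lem:drift},
\[
\int\frac{f_\theta^2}{f_j+f_{R_j}}\,d\mu\le\frac U{p_j}\le4U .
\]
Let $\Delta=\{x:f_{R_j}(x)>f_j(x)\}$. Then, using the Cauchy--Schwarz inequality for the third bound,
\[
\int_{\Delta^c}\frac{f_\theta^2}{f_j}\,d\mu\le8U,\qquad\int_\Delta f_j\,d\mu\le s_j^2,\qquad\int_\Delta f_\theta\,d\mu\le\sqrt{8U}\,s_j .
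\]
Let $d_{j+1}(\theta)$ be the squared Hellinger distance defined in the proof of Theorem \ref{th:KS}. We bound $(\sqrt a-\sqrt b)^2$ by $(a-b)^2/b$ on $\Delta^c$ and by $|a-b|$ on $\Delta$. Since $U\ge1$ and $s_j\le1$, this gives
\[
d_{j+1}(\theta)\le\eta_j:=9U\alpha_{j+1}^2+4\sqrt U\,\alpha_{j+1}s_j .
\]
The $\eta_j$ are deterministic. By (D), $\sum_{j\ge k}\eta_j\le9c+4D\sqrt c$, and we choose $c$ so that this is at most $1/64$.

Work conditionally on $\cF_k$, and let $Q'$ be the law that follows $Q_\theta$ up to time $\sigma$ and $P$ afterwards. On each $\cF_m$, the Hellinger affinity of $Q'$ and $P_k$ is
\[
E_k\sqrt{g_{m\wedge\sigma}(\theta)/g_k(\theta)}\ \ge\ \prod_{j\ge k}(1-\eta_j/2)\ \ge\ 1-\tfrac12\sum_{j\ge k}\eta_j .
\]
Hence the two laws differ by at most $(\sum_j\eta_j)^{1/2}\le1/8$ on every event. On $\{\sigma=\infty\}$, $Q'$ agrees with $Q_\theta$. Moreover, $Q_\theta(B,\sigma<\infty\mid\cF_k)\le1/4$, because $p_\sigma<1/4$ when $\sigma<\infty$. Therefore
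\[
P_k(B)\ge Q_\theta(B,\sigma=\infty\mid\cF_k)-1/8\ge p_k-1/4-1/8\ge1/8,
\]
and (\ref{eq:back}) yields $u_k(\theta)\le8U$. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorem \ref{th:main}(ii) and (iii).}
The event in the statement is the union over $a\in\mathbb N$ of $\Omega_a=\{\int\sqrt v\,dG\le a\}$, so we fix $a$. For a given $n$, define the stopping times
\[
\rho=\inf\{k\ge n:P_k(\Omega_a^c)>1/8\},\qquad T_U(\theta)=\inf\{k\ge n:v_k(\theta)>U\}.
\]
By Doob's inequality, $P_n(\rho<\infty)\le8P_n(\Omega_a^c)$, and this tends to zero a.s.\ on $\Omega_a$.

\smallskip
\emph{Step 1: a maximal inequality.}
Let $\Gamma_k=\{\theta:T_U(\theta)=k<\rho\}$ and $\Gamma=\bigcup_k\Gamma_k$. The random set $\Gamma_k$ is determined by $\cF_k$, so that
\[
m(U):=E_nG(\Gamma)=E_n\sum_kG_k(\Gamma_k)=E_n\int g_{T_U}1\{T_U<\rho\}\,dG_0 .
\]
We claim that, for $8\le U\le c/s_n^2$,
\begin{equation}\label{eq:max}
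m(U)\le4E_n\big[1_{\Omega_a}G(v>U/8)\big]+8s_n^2 .
\end{equation}
Write $m=m(U)$. Lemma \ref{lem:key}, applied with $U/8$, gives
\[
E_kG(\Gamma_k\cap\{v>U/8\})=\int_{\Gamma_k}Q_\theta\big(v(\theta)>U/8\mid\cF_k\big)\,G_k(d\theta)\ge\tfrac12G_k(\Gamma_k).
\]
Summing over $k$, we obtain
\[
m/2\le E_n\big[1_{\Omega_a}G(v>U/8)\big]+E_n\big[1_{\Omega_a^c}G(\Gamma)\big].
\]
To bound the last term, let $\Gamma_{<j}=\bigcup_{k<j}\Gamma_k$. Since $G_j(\Gamma_{<j+1})=E_jG(\Gamma_{<j+1})\to G(\Gamma)$, telescoping gives
\[
G(\Gamma)=\sum_{k\ge n}G_k(\Gamma_k)+\sum_{j>n}(G_j-G_{j-1})(\Gamma_{<j}).
\]
The set $\Gamma_k$ is empty unless $P_k(\Omega_a^c)\le1/8$. So the first sum contributes at most $m/8$ to $E_n[1_{\Omega_a^c}G(\Gamma)]$. The terms of the second sum are martingale differences, with conditional variances at most $\alpha_j^2G_{j-1}(\Gamma_{<j})$, and $E_nG_{j-1}(\Gamma_{<j})\le m$. So the second sum contributes at most $s_n\sqrt m\le m/8+2s_n^2$. This proves (\ref{eq:max}).

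\smallskip
\emph{Step 2: truncation.}
We have $E_k[(g_{k+1}/g_k)^2]=1+\alpha_{k+1}^2(u_k-1)$. Hence, if $n\le\tau\le\tau'$ are stopping times with $u_k(\theta)\le U$ for $\tau\le k<\tau'$, and if $Us_n^2\le1$, then
\begin{equation}\label{eq:L2}
E\big[(g_{\tau'}(\theta)-g_\tau(\theta))^2\mid\cF_\tau\big]\le(e^{Us_n^2}-1)\,g_\tau(\theta)^2\le2Us_n^2\,g_\tau(\theta)^2 .
\end{equation}
From here on, $U\ge8$ runs through a sequence tending to infinity, chosen so that $(P\otimes G_0)(v=U)=0$. Put $U_j=2^jU$. For large $n$, let $J$ be the largest $j$ with $U_js_n^2\le c$, and set
\[
\varepsilon_n(U)=\sum_{j=0}^J\sqrt{U_j}\,m(U_j).
\]
Summing (\ref{eq:max}) over these levels gives
\[
\varepsilon_n(U)\le C\,E_n\Big[1_{\Omega_a}\int_{\{v>U/8\}}\sqrt v\,dG\Big]+Cs_n .
\]
The variable in brackets is at most $a$. By L\'evy's theorem and dominated convergence,
\begin{equation}\label{eq:eps}
\lim_{U\to\infty}\limsup_{n\to\infty}\varepsilon_n(U)=0\qquad\text{a.s.\ on }\Omega_a .
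\end{equation}

Let $\tau_j=T_{U_j}\wedge\rho$. The differences $g_{\tau_{j+1}}-g_{\tau_j}$ and $g_\rho-g_{\tau_j}$ vanish unless $T_{U_j}<\rho$. For $j<J$, (\ref{eq:L2}) therefore gives
\[
E_n\|g_{\tau_{j+1}}-g_{\tau_j}\|_1\le2s_n\sqrt{U_j}\,m(U_j).
\]
Optional stopping and $U_Js_n^2>c/2$ give
\[
E_n\|g_\rho-g_{\tau_J}\|_1\le2m(U_J)\le Cs_n\sqrt{U_J}\,m(U_J).
\]
Adding these bounds, $E_n\|g_\rho-g_{\tau_0}\|_1\le Cs_n\varepsilon_n(U)$. On $\{\rho=\infty\}$ we have $g_\rho=g$ and $\tau_0=T_U$. Thus, by (\ref{eq:eps}),
\begin{equation}\label{eq:trunc}
\lim_{U\to\infty}\limsup_{n\to\infty}E_n\big[1\wedge\|g-g_{T_U}\|_1/s_n\big]=0\qquad\text{a.s.\ on }\Omega_a .
\end{equation}

By (\ref{eq:L2}), $E_n\|g_{T_U}-g_n\|_1\le\sqrt{2U}\,s_n$. Together with (\ref{eq:trunc}), this shows that $P_n(\|g-g_n\|_1>\epsilon)\to0$ a.s.\ on $\Omega_a$, for each $\epsilon>0$. Now $|1-\int g\,dG_0|\le\|g-g_n\|_1$, so L\'evy's theorem gives $\int g\,dG_0=1$ a.s.\ on $\Omega_a$. By Scheff\'e's lemma,
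\begin{equation}\label{eq:ac}
\|g_n-g\|_1\to0\quad\text{and}\quad G=g\,G_0\qquad\text{a.s.\ on }\Omega_a .
\end{equation}

\smallskip
\emph{Step 3: tightness.}
Fix $U$. For $k\ge n$, let $b_{n,k}(\theta)=1\{T_U(\theta)>k\}\,b_k(\theta)$, and let $b(\theta)=1\{v(\theta)<U\}\,b_\infty(\theta)$. These have $L^2(\mu)$-norm at most $\sqrt U$. Since $v\ne U$ a.e., Lemma \ref{lem:cs} and Fubini's theorem show that, almost surely,
\[
\sup_{k\ge n}\|b_{n,k}(\theta)-b(\theta)\|_\mu\to0\qquad\text{for $G_0$-almost every $\theta$.}
\]
Hence $\zeta_n:=\sup_{k\ge n}\|b_{n,k}-b\|^2_{L^2(G_0\otimes\mu)}$ tends to zero a.s., and $\zeta_n\le4U$. Define
\[
Y_n(\theta)=\frac1{s_n}\sum_{k\ge n}\alpha_{k+1}\frac{b_{n,k}(\theta)(X_{k+1})}{\sqrt{f_k(X_{k+1})}} .
\]
This is a sum of martingale differences, and $E_nY_n(\theta)^2\le U$.

Let $\Pi_m$ be conditional expectation given $\mathcal A_m$ under $G_0$, acting on the variable $\theta$. By orthogonality,
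\[
E_n\|Y_n-\Pi_mY_n\|^2_{L^2(G_0)}=\sum_{k\ge n}\frac{\alpha_{k+1}^2}{s_n^2}\,E_n\|b_{n,k}-\Pi_mb_{n,k}\|^2_{L^2(G_0\otimes\mu)} .
\]
By Hunt's lemma, the upper limit in $n$ is at most $2\|b-\Pi_mb\|^2_{L^2(G_0\otimes\mu)}$, which vanishes as $m\to\infty$. Each $\Pi_m$ has finite rank. So, almost surely, the conditional laws of $Y_n$ are relatively compact in $L^2(G_0)$.

The variable $(g_{T_U}-g_n)/s_n$ is given by the same sum as $Y_n$, with the $k$th term multiplied by $g_k(\theta)$. By (\ref{eq:L2}), its difference from $g_nY_n$ has conditional second moment at most $2U^2s_n^2g_n(\theta)^2$ at each $\theta$. Hence, for every bounded measurable function $\varphi$ on $\Theta$,
\[
E_n\big\|(g_{T_U}-g_n)/s_n-\varphi Y_n\big\|_1\le\sqrt2\,Us_n+\sqrt U\,\|g_n-\varphi\|_1 .
\]
Fix a realization in $\Omega_a$, outside a null set. By (\ref{eq:ac}), we can choose $\varphi$ so that the right-hand side is as small as we wish for all large $n$. Multiplication by $\varphi$ is continuous from $L^2(G_0)$ to $L^1(G_0)$. In view of (\ref{eq:trunc}), the conditional laws of $(g-g_n)/s_n$ are eventually as close as we wish, in the Prokhorov metric, to a relatively compact sequence. They are therefore relatively compact.

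\smallskip
\emph{Step 4: the limit.}
On $\Omega_a$ we have $\int h\,(g-g_n)\,dG_0=\int h\,d(G-G_n)$, and $P_n(\Omega_a)\to1$ there. Apply Theorem \ref{th:fdd} to the countably many $\mathcal A$-simple functions $h$ with rational values. Under any limit law, each functional $w\mapsto\int hw\,dG_0$ has distribution ${\rm N}(0,V_h)$, as it does under the law of $W$. These functionals form a rational vector space and separate the points of $L^1(G_0)$, so they determine the law. \hfill$\square$

\medskip
\noindent{\sc Proof of Theorem \ref{th:main}(i).}
We have $\|G-G_n\|\ge\sum_A|G(A)-G_n(A)|$, where the sum is over the atoms of $\mathcal A_m$. By Theorem \ref{th:fdd} and (\ref{eq:cov}), the conditional law of this sum divided by $s_n$ converges a.s.\ to the law, for fixed $G$, of
\[
\Xi_m=\sum_A\Big|\mathbb B\Big(\int_Ab_\infty(\theta)\,G(d\theta)\Big)\Big| .
\]
The inner integrals are taken pointwise in $x$. The variable $\Xi_m$ is a maximum of centered Gaussian variables with variances $V_h\le1$, one for each $\mathcal A_m$-measurable $h$ with values $\pm1$. So its variance is at most one, by the Gaussian Poincar\'e inequality. Its mean is
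\[
\sqrt{2/\pi}\int\|\Pi^G_mb_\infty(\theta)\|_\mu\,G(d\theta),
\]
where $\Pi_m^G$ is conditional expectation given $\mathcal A_m$ under $G$. By martingale convergence, $\Pi_m^Gb_\infty\to b_\infty$ $(G\otimes\mu)$-a.e. Fatou's lemma, used twice, shows that the lower limit of the mean is at least $\sqrt{2/\pi}\,\Lambda(G)$. If $\Lambda(G)=\infty$, then $\Xi_m\to\infty$ in probability, and (i) follows. \hfill$\square$

\medskip
\noindent{\sc Proof of Proposition \ref{prop:cred}.}
We keep the notation above and fix a realization in $\Omega_a$, outside a null set. For large $n$, we have $\rho>n$ and $U\le1/s_n\le U_J$. Build $W_n$ and $W$ from the same $\mathbb B$. The mean of $\|W_n-W\|_1$ is at most
\[
\int\|g_nb_{n,n}-gb\|_\mu\,dG_0+\int_{\{v_n>U\}}\min(v_n,1/s_n)^{1/2}\,dG_n+\int_{\{v\ge U\}}\sqrt v\,dG .
\]
The first term tends to zero, by (\ref{eq:ac}) and Step 3. The second is at most $\sqrt2\,\varepsilon_n(U)$, because $G_n(v_n>U_j)\le m(U_j)$ when $\rho>n$. Letting $n\to\infty$ and then $U\to\infty$, and using (\ref{eq:eps}), we find that $W_n\to W$ in mean.

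Thus the law of $N(W_n)$ and the conditional law of $N(g-g_n)/s_n$ both converge to the law of $N(W)$. A continuous seminorm of a centered Gaussian element of a separable Banach space either vanishes a.s.\ or has a continuous distribution function (Bogachev, 1998, Section 4.4). In our case, both distribution functions therefore converge uniformly to the same continuous limit. The claim follows, since $P_n(G=g\,G_0)\to1$. \hfill$\square$

\medskip
\noindent{\sc Proof of Proposition \ref{prop:GP}.}
Let $t$ be the identity map in the Gaussian case. In the Poisson case, let $t$ be the square root, and put $d=1$. In both cases, for $X\sim f_\theta$, the probability that $|t(X)-t(\theta)|>\ell$ is at most $Ce^{-\ell}$, uniformly in $\theta$. For the Poisson law, this follows from Chernoff's bound and $x\log(x/\theta)-x+\theta\ge(\sqrt x-\sqrt\theta)^2$.

Let $K_j=\{\theta:t(\theta)\in j+[0,1)^d\}$ for $j\in\mathbb Z^d$. Direct computation gives
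\[
\kappa(\theta,\theta')=\exp\{-(\theta-\theta')^{\top}\Sigma^{-1}(\theta-\theta')\}
\qquad\text{and}\qquad
\kappa(\theta,\theta')=\exp\{-(\theta-\theta')^2/\theta'\}
\]
in the two cases. So $\kappa\ge1/C$ on $K_j\times K_j$, and $K_j$ contributes at most $\sqrt{C\,G(K_j)}$ to $\bL(G)$. The only exception is the Poisson cell $K_0=(0,1)$. There $\bu_\infty(\theta)\le e/G([\theta,1))$, so its contribution is at most $2\sqrt e$. It is therefore enough to prove that $E\sum_j\sqrt{G(K_j)}<\infty$.

By (\ref{eq:spine}), $Q_\theta$ can be generated by tossing independent coins with success probabilities $\alpha_k$, and drawing $X_k$ from $f_\theta$ after each success. Since $\alpha_k\ge1/(\alpha+k)$, the probability of no success up to time $n$ is at most $\alpha/(\alpha+n)$. With $\ell_n=1+\log n$, we obtain
\begin{equation}\label{eq:cover}
Q\Big(\min_{k\le n}|t(X_k)-t(\vartheta)|>\ell_n\Big)\le C/n .
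\end{equation}
Let $I_n$ be the set of $j$ whose cube $j+[0,1)^d$ is within distance $\ell_n$ of one of $t(X_1),\dots,t(X_n)$. These sets increase with $n$. By (\ref{eq:cover}), $E\sum_{j\notin I_n}G(K_j)\le C/n$.

For $k>m$, the conditional density of $X_k$ given $\cF_m$ is $f_m$, which is also that of a fresh draw from $f_\vartheta$. By (\ref{eq:cover}), $t(X_k)$ is within $2\ell_m$ of one of $t(X_1),\dots,t(X_m)$, except with probability $C/m$. So the expected number of cubes visited by time $n$ is at most $Cm\ell_m^d+Cn/m$. Taking $m=\lceil\sqrt n\rceil$ gives $E|I_n|\le C\sqrt n\,\ell_n^{2d}$. Almost surely, the cells with $j\notin\bigcup_nI_n$ have no $G$-mass. Hence, by the Cauchy--Schwarz inequality,
\[
E\sum_j\sqrt{G(K_j)}\le(E|I_1|)^{1/2}+\sum_{i\ge0}\Big(E|I_{2^{i+1}}|\;E\sum_{j\notin I_{2^i}}G(K_j)\Big)^{1/2}\le C\sum_{i\ge0}(1+i)^d\,2^{-i/4}<\infty .
\]
\hfill$\square$

\section*{References}
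\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Battiston, M. and Cappello, L. (2026) Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2009) Rate of convergence of predictive distributions for dependent data. \emph{Bernoulli}, {\bf 15}, 1351--1367.

Berti, P., Pratelli, L. and Rigo, P. (2004) Limit theorems for a class of identically distributed random variables. \emph{Ann. Probab.}, {\bf 32}, 2029--2052.

Berti, P., Pratelli, L. and Rigo, P. (2013) Exchangeable sequences driven by an absolutely continuous random measure. \emph{Ann. Probab.}, {\bf 41}, 2090--2102.

Bogachev, V. I. (1998) \emph{Gaussian Measures}. American Mathematical Society.

Crimaldi, I. (2009) An almost sure conditional convergence result and an application to a generalized P\'olya urn. \emph{Int. Math. Forum}, {\bf 4}, 1139--1156.

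Dudley, R. M. (1999) \emph{Uniform Central Limit Theorems}. Cambridge University Press.

Favaro, S. and Fortini, S. (2024a) Quasi-Bayes empirical Bayes: a sequential approach to the Poisson compound decision problem. arXiv:2411.07651.

Favaro, S. and Fortini, S. (2024b) Quasi-Bayesian sequential deconvolution. arXiv:2408.14402.

Fong, E. and Yiu, A. (2024) Asymptotics for parametric martingale posteriors. arXiv:2410.17692.

Fortini, S. and Petrone, S. (2020) Quasi-Bayes properties of a procedure for sequential learning in mixture models. \emph{J. R. Statist. Soc.} B, {\bf 82}, 1087--1114. arXiv:1902.10708.

Garelli, S., Leisen, F., Pratelli, L. and Rigo, P. (2024) Asymptotics of predictive distributions driven by sample means and variances. arXiv:2403.16828.

Kahane, J.-P. and Peyri\`ere, J. (1976) Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, {\bf 22}, 131--145.

Kesten, H. and Stigum, B. P. (1966) A limit theorem for multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, {\bf 37}, 1211--1223.

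Ledoux, M. and Talagrand, M. (1991) \emph{Probability in Banach Spaces}. Springer.

Lyons, R., Pemantle, R. and Peres, Y. (1995) Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, {\bf 23}, 1125--1138.

Newton, M. A. (2002) On a nonparametric recursive estimator of the mixing distribution. \emph{Sankhy\=a} A, {\bf 64}, 306--322.

Newton, M. A., Quintana, F. A. and Zhang, Y. (1998) Nonparametric Bayes methods using predictive updating. In \emph{Practical Nonparametric and Semiparametric Bayesian Statistics}, 45--61. Springer.

Shiryaev, A. N. (1996) \emph{Probability}, 2nd edn. Springer.

Smith, A. F. M. and Makov, U. E. (1978) A quasi-Bayes sequential procedure for mixtures. \emph{J. R. Statist. Soc.} B, {\bf 40}, 106--112.

\endgroup
\end{document}
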